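\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\co}{\colon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\Field}{\mathbb{F}_2}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\CFI}{\mathit{CFI}}
\newcommand{\HFI}{\mathit{HFI}}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\HFIa}{\widehat{\mathit{HFI}}}
\newcommand{\HD}{\mathcal{H}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Cok}{\mathcal{K}}
\newcommand{\alphas}{\boldsymbol{\alpha}}
\newcommand{\betas}{\boldsymbol{\beta}}
\newcommand{\gammas}{\boldsymbol{\gamma}}
\newcommand{\spinc}{\mathfrak{s}}
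\newcommand{\SpinC}{\mathrm{spin}^c}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bdy}{\partial}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Involutive Heegaard Floer homology is computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R58, Secondary 57K18, 14P10}

\begin{abstract}
We give an algorithm which computes every variant of involutive Heegaard Floer homology, including $\HFI^-$, for every closed, oriented $3$-manifold. The same algorithm computes the mapping class group action on $\CF^-$, and the conjugation and mapping class group actions on the full Floer complex of a link with nullhomologous components. Along the way, we show that the holomorphic polygons in an arbitrary Heegaard multi-diagram can be counted algorithmically, and that the symmetric product of a suitable complex structure on the surface achieves transversality for all of them.
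\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In 2015, Hendricks and Manolescu used the conjugation symmetry of Ozsv\'ath-Szab\'o's Heegaard Floer complexes~\cite{OS04} to define \emph{involutive Heegaard Floer homology}~\cite{HM}. Most applications of their invariant, for instance to homology cobordism~\cite{HMZ,DHST}, need its minus or plus variant. Applications to corks~\cite{DHM} also need the action of the mapping class group on $\CF^-$. Hendricks and Manolescu raised the possibility that $\HFI^+$ is algorithmically computable for all $3$-manifolds~\cite[Section 1]{HM}.

Without the involution, algorithms have long been known, both for the hat variant~\cite{SW,LOT} and for the others~\cite{MOT}. Hendricks and Lipshitz used bordered Floer homology to compute $\HFIa(Y)$, and the mapping class group action on $\HFa(Y)$, for every $Y$~\cite{HL}. (Their theory is developed further in~\cite{Kang,GK}.) The minus variant has been accessible for special families, such as almost-rational plumbings~\cite{DM} and surgeries on knots in $S^3$, where surgery formulas can be combined with grid diagrams~\cite{HM,HHSZ}. There is also a link surgery formula for the maps induced by symmetries of framed links~\cite{HMSZ}, though its authors note that it does not seem well suited to conjugation.

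In this paper we extend Hendricks and Lipshitz's computability results from the hat variant to all variants. Our main result, Theorem~\ref{thm:main}, is an algorithm whose input is any closed, connected, oriented $3$-manifold $Y$, with finitely many $\SpinC$-structures and finitely many based mapping classes. There is no hypothesis on $H_1(Y)$ or on the $\SpinC$-structures. The algorithm returns the complexes $\CF^-(Y,\spinc)$ over $\Field[U]$, the conjugation map $\iota$, and the maps induced by the mapping classes, up to homotopy and all in the same bases. So, $\HFI^-$, $\HFI^+$, $\HFI^\infty$, and the involutive correction terms are computable, and local equivalence of homology spheres is decidable (Corollary~\ref{cor:HFI}). The theorem also computes both kinds of maps on the full link Floer complex, over $\Field[U_1,V_1,\dots,U_\ell,V_\ell]$, of any link with nullhomologous components in any $Y$.

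We use neither bordered Floer homology nor special Heegaard diagrams. Instead, we show that holomorphic polygons can be counted in \emph{every} diagram and for \emph{every} domain (Theorem~\ref{thm:count}). Earlier algorithms, such as~\cite{SW,LMW}, first modify the diagram, and then treat the domains missing the basepoints. We turn next to the definitions, and then outline the argument.

Let $P=(\Sigma,\alphas,\betas,w)$ be a Heegaard diagram for $Y$, and let $\overline{P}=(-\Sigma,\betas,\alphas,w)$. The map $\iota$ is the tautological isomorphism $\eta\co\CF^-(P)\to\CF^-(\overline{P})$ followed by the equivalence $\CF^-(\overline{P})\to\CF^-(P)$ coming from naturality~\cite{JTZ}. The complex $\CFI^-(Y)$ is the mapping cone of $\Id+\iota$. After stabilizing, there is a diffeomorphism $\chi$ of $Y$, isotopic to the identity, which takes $-\Sigma$ to $\Sigma$. Let $\chi P$ be the image of $\overline{P}$. Given a complex structure $j$ on $\Sigma$, let $\chi^*j$ be the complex structure making $\chi\co(\Sigma,\chi^*j)\to(\Sigma,j)$ antiholomorphic. Then $\iota$ is the composition
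\begin{equation}\label{eq:decomp}
\CF^-(P;j)\xrightarrow{\ \Phi\ }\CF^-(P;\chi^*j)\xrightarrow{\ \eta\ }\CF^-(\chi P;j)\xrightarrow{\ \Lambda\ }\CF^-(P;j).
\end{equation}
Here, $\Phi$ is a continuation map and $\Lambda$ is a composition of triangle maps. Mapping classes act by compositions of the same form. So, we need to count bigons and triangles, and to compute $\Phi$.

Suppose that $\Sigma$ is an algebraic curve and that some nonconstant rational function $G$ is real on all of the circles in the diagram. (This condition is suggested by Belyi maps~\cite{Belyi}.) Composing a holomorphic polygon in $\Sym^k(\Sigma)$ with $\Sym^k(G)$ gives a disk in $\CP^k$ with boundary on $\RP^k$. By Schwarz reflection, this disk is half of a real rational curve, whose degree is bounded in terms of the domain. So, the moduli spaces are semialgebraic sets, and quantifier elimination computes them.

This only works for the integrable complex structure $\Sym^k(j)$, which one normally has to perturb. Oh's technique of moving the boundary conditions~\cite{Oh} is known to give transversality for $\Sym^k(j)$ under injectivity hypotheses on the boundary~\cite[Section 3]{OS04},~\cite[Section 3]{Lip}. We show that no such hypothesis is needed if the circles cross at irrational multiples of $\pi$ (Theorem~\ref{thm:transverse}). The reason is that a corner then contributes irrational exponents to the cokernel equation, which nothing else can cancel. (Corners are used for transversality in a different way in~\cite{EES}; for time-independent almost complex structures, see also~\cite{Perrier}.) The existence of $G$ forces the angles to be rational. However, transversality for rigid polygons of bounded multiplicity is an open condition, and Runge's theorem supplies diagrams with a function $G$ nearby.

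Finally, $\Phi$ is the identity along any path of complex structures for which no nonconstant bigon of index $\leq 0$ appears. Such bigons do appear, but generically they do not appear in two different diagrams at the same moment. So, we follow the path with two diagrams, and use triangle maps to pass to one whenever the other is about to degenerate.

The price of this generality is efficiency. The algorithm of~\cite{HL} has been implemented. Ours is a search which we prove terminates, and we do not bound its running time.

Section~\ref{sec:background} reviews the facts we use from Floer theory and real algebraic geometry. Transversality is proved in Section~\ref{sec:transverse}. Section~\ref{sec:models} introduces algebraic models of diagrams, and Section~\ref{sec:count} counts the polygons in them. The map $\Phi$ is treated in Section~\ref{sec:change}. We assemble these pieces in Section~\ref{sec:main}.

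\section{Background}\label{sec:background}

We take for granted the construction of Heegaard Floer homology~\cite{OS04} and the usual Fredholm and compactness theory of holomorphic polygons~\cite[Sections 8 and 9]{Seidel}. Coefficients are in $\Field$ throughout.

\subsection{Multi-diagrams and polygons}\label{sec:polygons}
Fix a closed, connected, oriented surface $\Sigma$ of genus $g$, and $k\geq\max\{g,1\}$. An \emph{attaching set} is a union of $k$ disjoint circles which cut $\Sigma$ into $k-g+1$ planar pieces. A \emph{multi-diagram} $\HD=(\Sigma,\gammas^1,\dots,\gammas^r)$ is a list of attaching sets meeting transversely, with no triple points. Let $\Gamma$ be their union. The double points of $\Gamma$ are the \emph{crossings}; they cut $\Gamma$ into open \emph{edges}; and the components of $\Sigma\setminus\Gamma$ are the \emph{regions}.

Given a complex structure $j$ on $\Sigma$, let $X$ be the complex manifold $\Sym^k(\Sigma,j)$, and let $\TT_i\subset X$ be the product of the circles in $\gammas^i$. The smooth structure on $X$ depends on $j$. However, a small variation of $(\Sigma,j)$ is pulled back from a finite-dimensional holomorphic family, whose relative symmetric product is a smooth fiber bundle. Trivializing, we view a small change of $j$ or of the circles as a $C^\infty$-small change of complex structure on a fixed manifold with fixed tori.

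A \emph{class} $\phi$ of $n$-gons, $n\geq2$, consists of a cyclic sequence of $n$ distinct attaching sets, an intersection point of the two adjacent tori for each corner, and a domain with these corners. Let $\Mod_j(\phi)$ be the space of holomorphic $n$-gons in $X$ in this class, modulo reparametrization, with the conformal structure of the source allowed to vary. Its expected dimension is
\[
d(\phi)=\mu(\phi)+n-3,
\]
and there is a combinatorial formula for the Maslov index $\mu(\phi)$~\cite{Lip,Sarkar}. A polygon is \emph{regular} if the linearized equation, including variations of the source, is surjective. Call $\phi$ \emph{$M$-bounded} if its domain is nonzero and has all multiplicities in $[0,M]$. There are finitely many such classes.

\begin{definition}
A complex structure $j$ is \emph{$M$-clean} if $\Mod_j(\phi)$ is empty for every $M$-bounded class with $d(\phi)<0$. It is \emph{$M$-regular} if, in addition, every polygon in an $M$-bounded class with $d(\phi)=0$ is regular.
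\end{definition}

\begin{lemma}\label{lem:open}
Both conditions are open. If $j$ is $M$-regular and $\phi$ is $M$-bounded with $d(\phi)=0$ then $\Mod_j(\phi)$ is finite. Further, it is in bijection with the corresponding moduli space for any coherent family of almost complex structures sufficiently close to $\Sym^k(j)$.
\end{lemma}
\begin{proof}
There is a K\"ahler form on $X$ making the tori Lagrangian~\cite{Perutz}, and it tames all nearby almost complex structures. So, a sequence of polygons in class $\phi$, for almost complex structures converging to $\Sym^k(j)$, has a Gromov convergent subsequence. The limit consists of polygons, disk bubbles, and sphere bubbles. Every nonconstant component has a nonzero, nonnegative domain, so the classes $\phi_a$ of the nonconstant polygons are $M$-bounded. Constant polygons are bigons, as there are no triple points. Additivity of the index gives
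\begin{equation}\label{eq:index}
d(\phi)+1=\sum_a\bigl(d(\phi_a)+1\bigr)+\mu(\text{bubbles}).
\end{equation}
The domain of a bubble is a sum of components of some $\Sigma\setminus\gammas^i$, each of which has index $2$.

Suppose $j$ is $M$-clean. Then every nonconstant polygon contributes at least $1$ to the right side, and every nonconstant bubble at least $2$. If $d(\phi)<0$ this is impossible. If $d(\phi)=0$ then the limit is a single polygon. The lemma follows from this and the implicit function theorem.
\end{proof}

\subsection{Naturality and symmetries}\label{sec:nat}
Let $Y$ be a closed, connected, oriented $3$-manifold. We write $\YY$ for either of the following:
\begin{enumerate}
\item $Y$ with a basepoint $w$. In this case, let $\Ring=\Field[U]$.
\item $Y$ with an oriented link having $\ell$ components, each nullhomologous and each carrying two basepoints $w_i,z_i$. In this case, let $\Ring=\Field[U_1,V_1,\dots,U_\ell,V_\ell]$.
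\end{enumerate}
Fix a $\SpinC$-structure $\spinc$. \emph{Admissible} will mean strongly $\spinc$-admissible. An admissible Heegaard diagram $P=(\Sigma,\alphas,\betas)$ for $\YY$, with generic almost complex structures, gives a finitely generated free complex $\CF^-(P)$ over $\Ring$. Any two of these complexes are related by a \emph{transition map}, and the transition maps form a transitive system of homotopy equivalences, defined up to homotopy~\cite{JTZ},~\cite[Proposition 2.3]{HM},~\cite{ZemLink}. We denote this system by $\CF^-(\YY,\spinc)$.

We need transition maps only between diagrams with the same Heegaard surface. For a change of almost complex structures, the transition map is the continuation map. If $\betas'$ is obtained from $\betas$ by pointed isotopies and handleslides, and the triple $(\alphas,\betas,\betas')$ is admissible, then the transition map counts triangles with one corner at a cycle $\Theta$ representing the top generator for $(\betas,\betas')$. Changes of $\alphas$ are similar. Call a sequence of such steps a \emph{ladder}. Any two admissible diagrams for $\YY$ with the same Heegaard surface are joined by a ladder; see~\cite[Sections 5, 7, and 8]{OS04},~\cite[Section 9]{JTZ}, and~\cite[Section 4]{ZemGraph}. Admissibility is a sentence about linear inequalities on the lattice of periodic domains, so it is decidable. Hence, ladders can be found by enumerating sequences of Heegaard moves.

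Fix finitely many admissible diagrams and ladders. By admissibility, in the relevant $\SpinC$-structures they contain only finitely many nonzero, nonnegative domains of bigons of index $0$ or $1$, or of triangles of index $0$. Call $M$ \emph{large} if all of these are $M$-bounded. Two such domains with the same corners differ by a sum of periodic domains of pairs, so the index is an affine function of the domain. Thus, a large $M$ can be found by integer programming.

If $M$ is large and $j$ is $M$-regular then, by Lemma~\ref{lem:open}, all generic almost complex structures near $\Sym^k(j)$ give the same complex $\CF^-(P;j)$ and the same triangle counts. These are determined by the numbers $\#\Mod_j(\phi)$. So are the maps associated to the ladders, since the cycles $\Theta$ can be found by linear algebra.

\begin{lemma}\label{lem:clean-path}
Let $P$ be an admissible Heegaard diagram and $M$ be large. If two $M$-regular complex structures on $P$ are joined by a path of $M$-clean ones then the transition map between them is homotopic to the map sending each generator to itself.
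\end{lemma}
\begin{proof}
Let $j$ be $M$-clean. For continuation data close enough to $\Sym^k(j)$ there is no continuation strip in an $M$-bounded class of index $0$: a Gromov limit of such strips would violate Equation~\eqref{eq:index}. As $M$ is large, only the constant strips contribute. Now subdivide the path into sufficiently short pieces.
\end{proof}

A \emph{symmetry} of $\YY$ will mean either an orientation-preserving diffeomorphism $\chi$ of $\YY$ or conjugation. In the first case, let $\chi P$ be the image of $P$. In the second, let $\chi$ be the identity if there is no link, and the half twist exchanging each $w_i$ with $z_i$ if there is one. Then let $\chi P$ be the image of $(-\Sigma,\betas,\alphas)$, with the roles of the $w_i$ and $z_i$ exchanged. In both cases, $\chi P$ is a diagram for $\YY$, admissible for a $\SpinC$-structure $\chi\spinc$, and there is a tautological isomorphism $\eta\co\CF^-(P)\to\CF^-(\chi P)$. This defines
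\[
\chi_*\co\CF^-(\YY,\spinc)\to\CF^-(\YY,\chi\spinc),
\]
which permutes the variables as $\chi$ permutes the basepoints. Up to homotopy, $\chi_*$ is unchanged by isotopies of $\chi$ fixing the basepoints and preserving the link. For conjugation, $\chi_*$ is the map $\iota$, or its analogue for knots and links~\cite{HM,ZemSum}.

\subsection{Semialgebraic sets}\label{sec:semialg}
Call a semialgebraic set, map, or family \emph{effective} if we can write down a first-order formula for it with real algebraic coefficients. We use the following facts~\cite[Chapters 2, 5, and 11]{BPR}. First-order sentences about effective sets are decidable, by the Tarski-Seidenberg theorem. One can compute cylindrical decompositions, triangulations, and connected components of effective sets. One can also divide the base of an effective family into finitely many effective pieces over which the family is trivial. Finally, the points with algebraic coordinates are dense in any effective set.

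\begin{lemma}\label{lem:lift}
Let $T$, $B$, and $Z\subset T\times B\times\RR^m$ be effective, and suppose that $Z\to T\times B$ has finite fibers. Then the pairs $(t,u)$, where $t\in T$ and $u\co B\to\RR^m$ is a continuous map with graph contained in $Z_t$, form an effective family.
\end{lemma}
\begin{proof}
Take a cylindrical decomposition adapted to $Z$ and $T\times B\times\RR^m$, with the coordinates in this order. Over each cell $c\subset T\times B$, the set $Z$ is a finite disjoint union of graphs of continuous effective maps. Each nonempty slice $c_t$ is connected, so $u|_{c_t}$ agrees with exactly one of these maps. Thus, $u$ is determined by $t$ and a choice of one graph over each cell. There are finitely many such choices, and for each of them continuity is a first-order condition on $t$.
\end{proof}

\section{Transversality results}\label{sec:transverse}

Let $\kappa(v)=(v-1)/(v+1)$. For nonzero $\theta\in\RR/\ZZ$, the set
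\[
S_\theta=\kappa^{-1}\bigl(e^{\pi i\theta}\RR\cup\{\infty\}\bigr)
\]
is a round circle in $\CC$ through $1$ and $-1$.

\begin{definition}
Fix distinct, nonzero \emph{angles} $\theta_1,\dots,\theta_r\in\RR/\ZZ$. A \emph{developing map} for $\HD$ is an orientation-preserving immersion $f\co N\to\CC$, where $N$ is a compact regular neighborhood of $\Gamma$, so that $f(\gammas^i)\subset S_{\theta_i}$ for all $i$. It is \emph{irrational} if $\theta_i-\theta_{i'}$ is irrational for all $i\neq i'$. A complex structure on $\Sigma$ is \emph{adapted} to $f$ if it makes $f$ holomorphic.
\end{definition}

The adapted complex structures form a nonempty, path-connected space. We will shrink $N$ whenever convenient.

\begin{lemma}\label{lem:develop}
Fix angles, and orientations of the circles in $\HD$ and of the $S_{\theta_i}$. Then there is a developing map respecting these orientations, and we can add any number of full turns around $S_{\theta_i}$ to it along any edge. Two such maps $f,f'$ agree at the crossings, so along each edge they differ by some number of full turns. If all of these numbers vanish then $f'=f\circ\psi$ near $\Gamma$, for a diffeomorphism $\psi$ of $\Sigma$ preserving each crossing and oriented edge.
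\end{lemma}
\begin{proof}
The oriented circles $S_{\theta_i}$ and $S_{\theta_{i'}}$ cross with opposite signs at $1$ and $-1$. A crossing of $\gammas^i$ and $\gammas^{i'}$ must be sent to the point with the same sign, and there is a local diffeomorphism doing so. Extend over each edge by running forwards along the appropriate circle, as many extra times as desired, and then thicken.

If $f$ and $f'$ make the same numbers of turns then their restrictions to $\Gamma$ differ by a reparametrization of the edges. Since both are local diffeomorphisms, this reparametrization extends to a diffeomorphism between neighborhoods of $\Gamma$ which intertwines them. It extends to $\Sigma$ by uniqueness of regular neighborhoods.
\end{proof}

Next we describe the cokernel of the linearized equation. Fix a developing map, an adapted complex structure, and a holomorphic polygon $u\co D\to X$. Here, $D$ is the closed upper half-plane together with $\infty$, with coordinate $\zeta$, and $\dot D$ is the complement of the corners. Let $\Cok(u)$ be the space of holomorphic $1$-forms $\omega$ on $\dot D$ with values in $u^*T^*X$ so that:
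\begin{enumerate}
\item[(K1)] along each side, $\omega(v)$ is a real $1$-form for $v$ tangent to the corresponding torus;
\item[(K2)] $\omega$ tends to $0$ at the corners, in strip-like coordinates; and
\item[(K3)] the quadratic differential $\omega(du)$ vanishes.
\end{enumerate}
Under the pairing $\operatorname{Im}\int_{D}\omega\wedge\beta$ with $(0,1)$-forms $\beta$, conditions (K1) and (K2) describe the annihilator of the image of $\bar\bdy$. For such $\omega$, the differential $\omega(du)$ is real on the boundary and has at most simple poles at the corners. Such differentials are dual to variations of the source, so (K3) says that $\omega$ annihilates those variations as well. Thus, $u$ is regular if and only if $\Cok(u)=0$.

The tori are disjoint from the diagonal in $X$, so $u$ meets the diagonal at finitely many points, all interior. Elsewhere, $u$ is given locally by $k$ \emph{sheets} $u_a$ mapping to $\Sigma$, and $\omega$ by $k$ forms $\omega_a$ with values in $u_a^*T^*\Sigma$.

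Put a corner at $\zeta=0$, and let $x=u_a(0)$. A constant multiple $y$ of $(\kappa\circ f)^{\pm1}$ is a coordinate centered at $x$, in which the boundary condition is $\RR$ for $\zeta>0$ and $e^{\pi i\delta}\RR$ for $\zeta<0$. Here, $\delta$ is a difference of two of the angles. Both $\zeta^{-\delta}(y\circ u_a)$ and $\zeta^{\delta}\omega_a(\bdy_y)$ are real on both sides of $0$ and have polynomial growth. By reflection, they are meromorphic at $0$. So, if $u_a$ is nonconstant,
\begin{equation}\label{eq:corner}
y\circ u_a=\zeta^{\lambda}A(\zeta),\qquad
\omega_a(\bdy_y)=\zeta^{-\lambda}B(\zeta)\,\frac{d\zeta}{\zeta},\qquad 0<\lambda\in\delta+\ZZ,
\end{equation}
where $A$ and $B$ are convergent real power series, $A(0)\neq0$, and $B$ vanishes to order greater than $\lambda$.

\begin{lemma}\label{lem:constant}
If $\omega\in\Cok(u)$ and the sheet $u_a$ is constant then $\omega_a=0$.
\end{lemma}
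\begin{proof}
If $u_a\equiv x$ then, by analytic continuation, $u=x+u^\circ$ for a holomorphic map $u^\circ$ to $\Sym^{k-1}(\Sigma)$. So, $x$ lies on the attaching set of every side, and $u$ is a bigon. Put its corners at $0$ and $\infty$. Moving $x$ in the direction $\bdy_y$ defines a holomorphic section of $u^*TX$, so $\omega_a(\bdy_y)$ extends holomorphically over $\dot D$. By reflection, it equals $\zeta^{-\delta}B(\zeta)\,d\zeta/\zeta$ with $B$ holomorphic on $\CC\setminus\{0\}$. By (K2), each exponent in the Laurent series of $B$ is both greater and less than $\delta$. Hence, $B=0$.
\end{proof}

Given $\omega\in\Cok(u)$ and a continuous section $\xi$ of $T\Sigma|_\Gamma$, define
\[
\nu_\omega(\xi)=\int_{\bdy D}\sum_a\omega_a(\xi\circ u_a).
\]
The integral converges absolutely, by Formula~\eqref{eq:corner} and Lemma~\ref{lem:constant}. The next lemma takes the place of boundary injectivity.

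\begin{lemma}\label{lem:key}
Suppose $f$ is irrational. Let $\omega\in\Cok(u)$, and let $\gammas^i$ be the attaching set of a side of $u$. If $\nu_\omega(\xi)=0$ for all $\xi$ supported in the edges of $\gammas^i$ then $\omega=0$.
\end{lemma}
\begin{proof}
Arrange that the side is an interval $I\subset(0,\infty)$ starting at $0$. Along $I$ there is one sheet on each circle of $\gammas^i$. By Lemma~\ref{lem:constant} and the identity theorem, it is enough to show that $\omega_a=0$ for each nonconstant sheet $u_a$.

Let $x$ and $y$ be as in Formula~\eqref{eq:corner}, with the sign of $y$ chosen so that $A(0)>0$. For small $\epsilon>0$, the arc $\{0<y<\epsilon\}$ lies in an edge. Let $I_\epsilon\subset I$ be its preimage under $u_a$. No other sheet or side meets this arc. So, the hypothesis and dominated convergence give
\[
\int_{I_\epsilon}\omega_a(\bdy_y)=0.
\]
The set $I_\epsilon$ is a union of short intervals, each adjacent to one of the finitely many points of $u_a^{-1}(x)\cap\overline{I}$. There are three kinds.
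\begin{enumerate}
\item The interval $(0,t)$, where $t^\lambda A(t)=\epsilon$. Here, $t$ is a convergent power series in $\epsilon^{1/\lambda}$ vanishing to first order. The integral is $t^{-\lambda}\widetilde B(t)=\epsilon^{-1}A(t)\widetilde B(t)$, where $\widetilde B$ is a power series vanishing to the same order as $B$. So, it equals $\epsilon^{-1}W_0(\epsilon^{1/\lambda})$ for a convergent power series $W_0$ with $W_0(0)=0$. Further, $W_0=0$ only if $\omega_a=0$.
\item An interval at the other end of $I$. There are no triple points and the sides have distinct attaching sets, so this occurs only if $u$ is a bigon. Put that end at $\infty$. The same reflection argument gives Formula~\eqref{eq:corner} in the variable $1/\zeta$, with an exponent $0<\lambda'\in-\delta+\ZZ$. So, this interval contributes $\epsilon^{-1}W_1(\epsilon^{1/\lambda'})$ for a convergent power series $W_1$.
\item Intervals at interior points of $I$. There, $y\circ u_a$ and $\omega_a(\bdy_y)$ are real analytic, by reflection. So, these intervals contribute a convergent power series in $\epsilon^{1/m}$, for some integer $m$.
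\end{enumerate}
Multiplying by $\epsilon$, we obtain an identity
\[
W_0(\epsilon^{1/\lambda})+W_1(\epsilon^{1/\lambda'})+W_2(\epsilon^{1/m})=0,
\]
in which the second term may be absent. The exponents $p/\lambda$, $p\geq1$, in the first term are irrational, so they do not occur in the third. If $p/\lambda=p'/\lambda'$ then $\lambda(1+p'/p)=\lambda+\lambda'\in\ZZ$, contradicting the irrationality of $\lambda$. So, they do not occur in the second term either. By uniqueness of asymptotic expansions, $W_0=0$.
\end{proof}

\begin{theorem}\label{thm:transverse}
Let $f$ be an irrational developing map for a multi-diagram $\HD$.
\begin{enumerate}
\item\label{item:generic} For a dense set of adapted complex structures $j$, every nonconstant holomorphic polygon in $\Sym^k(\Sigma,j)$ is regular. In particular, these $j$ are $M$-regular for all $M$.
\item\label{item:path} Let $P$ and $P'$ be two pairs of attaching sets in $\HD$, with no attaching set in common. Any two adapted, $M$-regular complex structures are joined by a smooth path of adapted ones $j_s$, $s\in[0,1]$, so that $j_s$ is $M$-regular for every rational $s$, and is $M$-clean on at least one of $P$ and $P'$ for every $s$.
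\end{enumerate}
\end{theorem}
\begin{proof}
Perturb the complex structure on $\Sigma\setminus N$, using a Floer Banach space of smooth perturbations. We claim that the universal moduli space is cut out transversely. Suppose that $\omega\in\Cok(u)$ annihilates all variations of $j$ supported in $\Sigma\setminus N$.

Let $\xi$ be a smooth vector field on $\Sigma$ which is holomorphic near $N$, with flow $\psi_t$. Then $\psi_t^*j$ is such a variation, and it is equivalent to keeping $j$ fixed and moving $\Gamma$ by $\psi_t$. Near the tori, $\xi$ induces a holomorphic vector field on $X$; extend this to a smooth vector field $\Xi$. In the trivialization given by the flow of $\Xi$, the variation of the Cauchy-Riemann equation is $\pm\bar\bdy(\Xi\circ u)$. By Stokes' theorem and (K2), its pairing with $\omega$ is $\pm\operatorname{Im}\nu_\omega(\xi)$. Applying this to both $\xi$ and $i\xi$ gives $\nu_\omega(\xi)=0$.

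These vector fields are dense among the continuous sections of $T\Sigma|_\Gamma$. Indeed, $\Gamma$ has area zero, so by the Hartogs-Rosenthal and Bishop localization theorems every continuous section is a uniform limit of sections holomorphic near $\Gamma$. By Runge's theorem, those are limits of meromorphic vector fields with poles outside $N$, since each region contains a point outside $N$. (See~\cite{FFW} for these approximation theorems on Riemann surfaces.) Now cut off near the poles. Thus, $\nu_\omega=0$, and Lemma~\ref{lem:key} gives $\omega=0$. This proves the claim, and Part~(\ref{item:generic}) follows from the Sard-Smale theorem.

For Part~(\ref{item:path}), take any adapted path and perturb it, fixing the endpoints. By the claim, a generic perturbation is $M$-regular at all rational $s$. Next, consider the universal space of triples $(s,u,u')$, where $0<s<1$ and $u,u'$ are nonconstant $j_s$-holomorphic bigons for $P,P'$. An element annihilating the image of its linearization is a pair $(\omega,\omega')\in\Cok(u)\oplus\Cok(u')$ with $\nu_\omega+\nu_{\omega'}=0$. Since $\nu_{\omega'}$ vanishes on sections supported in the edges of $P$, Lemma~\ref{lem:key} gives $\omega=0$. Similarly, $\omega'=0$. So, for a generic path, the triples in classes $\phi,\phi'$ form a manifold of dimension $1+d(\phi)+d(\phi')$. This is negative if $d(\phi)$ and $d(\phi')$ both are.
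\end{proof}

\section{Algebraic models of diagrams}\label{sec:models}

\begin{definition}
A \emph{model} of $\HD$ consists of a smooth curve $C\subset\CP^b$, rational angles $\theta=(\theta_i)$, and an orientation-preserving diffeomorphism $h\co\Sigma\to C$. We require that the homogeneous coordinate $Z_0$ not vanish on $h(\Gamma)$ and that, for $F=Z_1/Z_0$, the map $F\circ h$ restrict to a developing map with angles $\theta$. We remember $h$ only through the images of the crossings and oriented edges. The \emph{type} of the model is $(b,\deg C,\theta)$.

Two models are \emph{isomorphic} if a biholomorphism of the curves matches up the crossings and oriented edges. It need not respect $F$ or the type.
\end{definition}

A model gives a complex structure on $\Sigma$, up to diffeomorphisms preserving each crossing and oriented edge. So, it makes sense to count its polygons, and to ask whether it is $M$-clean or $M$-regular. A model restricts to a model of any sub-diagram.

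The models of a given type are parametrized by an effective set. To see this, note that each circle of $h(\gammas^i)$ is a connected component of $F^{-1}(S_{\theta_i})$. Record $C$ by its Chow form. Record $h$ by the images of the crossings, a point of $F^{-1}(1)$ on each circle without crossings, and the direction in which $F$ maps each circle. Whether such data describe a diagram diffeomorphic to $\HD$ can be read from a triangulation, so this is an effective condition by Section~\ref{sec:semialg}. The circles and regions form effective families over the parameter set. We call a model \emph{algebraic} if its parameters are algebraic numbers.

Since $F$ is a local biholomorphism along $h(\Gamma)$, the circles vary continuously with the parameters, in the $C^\infty$ topology. So, locally, we can choose $h$ so that the complex structure on $\Sigma$ varies continuously. In particular, the $M$-clean models and the $M$-regular models form open sets.

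We construct models by approximation. Let $f\co N\to\CC$ be a developing map with angles $\theta$, and let $j$ be adapted. Suppose that $F$ is a meromorphic function on $(\Sigma,j)$ with $|F-f|<\epsilon$ on $N$, and that $\theta'$ consists of rational angles within $\epsilon$ of $\theta$. If $\epsilon$ is small then, by the Cauchy estimates, there is a diffeomorphism $h$ of $\Sigma$ with $F(h(\gammas^i))\subset S_{\theta'_i}$ for all $i$. We can take $h\to\Id$ in $C^\infty$ as $\epsilon\to0$, uniformly in $j$. Choose an effective divisor $E$ of degree greater than $2g$, supported outside $N$ and bounding the poles of $F$. If $e_2,\dots,e_b$ is a basis for $H^0(\mathcal{O}(E))$ then
\begin{equation}\label{eq:embed}
[1:F:e_2:\dots:e_b]\co(\Sigma,j)\to\CP^b
\end{equation}
is an embedding. Together with $h$ it defines a model, with complex structure $h^*j$. We call any model isomorphic to this one an \emph{$\epsilon$-approximation to $j$ with angles $\theta'$}.

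\begin{lemma}\label{lem:approx}
Let $j_s$, $s\in[0,1]$, be a smooth path of adapted complex structures. Fix a small $\epsilon$ and angles $\theta'$ as above. Then each $j_s$ has an $\epsilon$-approximation with angles $\theta'$. Any such approximations to $j_0$ and $j_1$ are isomorphic to the endpoints of a continuous path of models $\sigma_s$, all of the same type, where $\sigma_s$ is an $\epsilon$-approximation to $j_s$.
\end{lemma}
\begin{proof}
The first statement is the Runge-Mergelyan theorem~\cite{FFW}. For the second, fix a divisor $E$ as above. By Riemann-Roch, the spaces $V_s=H^0((\Sigma,j_s),\mathcal{O}(E))$ form a vector bundle over $[0,1]$. The functions with $|F-f|<\epsilon$ on $N$ form an open subset of this bundle with convex fibers. By the first statement and compactness, we can take $E$ so large that every fiber is nonempty and the two given functions lie in $V_0$ and $V_1$. A partition of unity then gives a continuous section $F_s$ of this subset joining them. Apply Formula~\eqref{eq:embed} to $F_s$ and a continuous basis for $V_s$.
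\end{proof}

\section{Computation of polygon counts}\label{sec:count}

Given a model, we embed $X=\Sym^k(C)$ in a projective space by sending $k$ points to the product of the corresponding linear forms. This makes $X$, $T^*X$, and the tori effective. Normalize the source $D$ of a polygon so that its first corners are $\infty$, $0$, and (if there is a third) $1$. For bigons this leaves the action of scaling, which we deal with at the end.

\begin{proposition}\label{prop:moduli}
Fix a type and an $M$-bounded class $\phi$. The pairs consisting of a model of this type and a holomorphic polygon in class $\phi$ form an effective family. In particular, the $M$-clean models of each type form an effective set.
\end{proposition}
\begin{proof}
Choose an integer $q>0$ so that $q\theta_i\in\ZZ$ for all $i$, and let $G=(\kappa\circ F)^q\co C\to\CP^1$. Then $G$ is nonconstant, has degree at most $q\deg C$, and sends every circle of the diagram into $\RP^1$. Given a polygon $u$, consider
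\[
R=\Sym^k(G)\circ u\co D\to\Sym^k(\CP^1)=\CP^k.
\]
This map is continuous, is holomorphic in the interior, and sends all of $\bdy D$, including the corners, into $\RP^k$. By Schwarz reflection, it extends to a real rational map $\CP^1\to\CP^k$.

To bound the degree of $R$, take a generic $v\in\CP^1\setminus\RP^1$ and intersect with the hyperplane of divisors containing $v$. The number of intersections in the upper half-plane is the sum of the multiplicities of $\phi$ at the points of $G^{-1}(v)$. The number in the lower half-plane is the same sum for $\bar v$, and there are none on $\RP^1$. So,
\[
\deg R\leq 2Mq\deg C.
\]

Let $T$ be the effective set parametrizing a model, the positions of the corners, and a real rational map $R$ satisfying this bound. The map $\Sym^k(G)$ is finite, so by Lemma~\ref{lem:lift} the continuous lifts $u\co D\to X$ of the maps $R|_D$ form an effective family. It contains every holomorphic polygon in class $\phi$. Within it, being holomorphic and satisfying the boundary and corner conditions are first-order conditions. So is having the domain of $\phi$. Indeed, the sheets of $u$ are distinct away from a finite set, so the multiplicity of $u$ in a region is the maximum, over points $p$ of the region, of $\#\{\zeta\mid p\in u(\zeta)\}$.
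\end{proof}

\begin{proposition}\label{prop:regular}
Given an algebraic model and an effective holomorphic polygon $u$ in it, one can decide whether $u$ is regular.
\end{proposition}
\begin{proof}
Let $E\subset\dot D$ be the set of points where $u$ meets the diagonal or some nonconstant sheet has a critical point. This set is effective and discrete, hence finite. Choose a nonzero polynomial $\Pi$, with real algebraic coefficients, vanishing on $E$ and at the finite corners. Given $\omega\in\Cok(u)$, consider the $k$ locally defined functions
\[
Q_a=\Pi\cdot\frac{\omega_a(du_a)}{d\zeta^2}
\]
on $\dot D\setminus E$. They are real on the boundary, by (K1).

Near a point $\zeta_0$ where $u$ meets the diagonal, $\omega_a$ is bounded, since it is a component of the pullback of $\omega$ under $C^k\to X$. Also, $du_a=O(|\zeta-\zeta_0|^{-1})$, by the Cauchy estimates. At a corner, $\omega_a(du_a)$ has at most a simple pole, by Formula~\eqref{eq:corner}. So, the $Q_a$ are bounded on bounded sets, and are $O(|\zeta|^{\deg\Pi})$ at $\infty$. By reflection, their elementary symmetric functions are real polynomials of degree at most $k\deg\Pi$.

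Let $T$ be the space of $k$-tuples of such polynomials. Given a point of $T$ and $\zeta\in\dot D\setminus E$, only finitely many covectors at $u(\zeta)$ vanish on the constant sheets and produce the prescribed symmetric functions. By Lemmas~\ref{lem:lift} and~\ref{lem:constant}, we obtain an effective family of forms on $\dot D\setminus E$ containing all of $\Cok(u)$. The assertion that some nonzero member of this family extends holomorphically to $\dot D$ and satisfies (K1)--(K3) is a first-order sentence.
\end{proof}

\begin{theorem}\label{thm:count}
There is an algorithm which, given any multi-diagram $\HD$ and any $M$, finds an $M$-regular complex structure $j$ and computes $\#\Mod_j(\phi)$ for every $M$-bounded class $\phi$ with $d(\phi)=0$. These numbers are the polygon counts for a single coherent, generic choice of almost complex structures.
\end{theorem}
\begin{proof}
First, we can decide whether an algebraic model is $M$-regular. For a class of bigons, fix an algebraic point $p$ in a region where the domain is positive, and remove the scaling action by requiring that $\min\{|\zeta|\mid p\in u(\zeta)\}=1$. Proposition~\ref{prop:moduli} then presents each $\Mod_j(\phi)$ as an effective set. Check that it is empty if $d(\phi)<0$ and finite if $d(\phi)=0$. In the latter case, list its points and apply Proposition~\ref{prop:regular} to each of them. This also gives the counts.

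Now enumerate the algebraic models of all types until one is $M$-regular. To see that the search ends, choose an irrational developing map (Lemma~\ref{lem:develop}) and an adapted, $M$-regular complex structure (Theorem~\ref{thm:transverse}). By Lemmas~\ref{lem:approx} and~\ref{lem:open}, it has an $M$-regular approximation. All nearby models are $M$-regular too, and some of them are algebraic. The last sentence of the theorem follows from Lemma~\ref{lem:open}.
\end{proof}

\section{Changing the complex structure}\label{sec:change}

Theorem~\ref{thm:count} computes each complex in Formula~\eqref{eq:decomp}, but it does not compare the complexes for two different complex structures. We make that comparison next.

Call a Heegaard diagram \emph{filling} if all of its regions are disks. Finger moves make any diagram filling, and preserve admissibility. If $P$ is filling then the group of diffeomorphisms preserving each crossing and oriented edge is connected. So, the complex structures representing an $M$-regular model $\sigma$ of $P$ are joined by paths of $M$-regular ones. By Lemma~\ref{lem:clean-path}, for $P$ admissible and $M$ large, the complex $\CF^-(P;\sigma)$ and the transition maps to and from it depend only on $\sigma$.

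\begin{definition}
Two $M$-clean models of $P$ are \emph{linked} if they are joined by a finite sequence of $M$-clean models in which consecutive terms either are isomorphic or lie in the same connected component of the set of $M$-clean models of some type.
\end{definition}

\begin{lemma}\label{lem:linked}
Let $P$ be filling and admissible, and $M$ be large.
\begin{enumerate}
\item The transition map between linked, $M$-regular models of $P$ is homotopic to the map sending each generator to itself.
\item An $M$-clean model is linked to all nearby models of its type.
\item There is a procedure which, given two algebraic models, halts exactly when they are linked.
\end{enumerate}
\end{lemma}
\begin{proof}
Connected semialgebraic sets are path connected, so the first part follows from Lemma~\ref{lem:clean-path}. The second holds because the $M$-clean models form an open set and semialgebraic sets are locally connected.

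For the third, fix an integer $m$. Restrict to sequences of length at most $m$, to types in which $b$, $\deg C$, and the denominators of the angles are at most $m$, and to isomorphisms given on a dense set by forms of degree at most $m$. By Proposition~\ref{prop:moduli}, we can compute the components involved. So, the existence of such a sequence is a first-order sentence. Test it for $m=1,2,\dots$.
\end{proof}

\begin{definition}
A \emph{bridge} is a multi-diagram $\Br$ consisting of two filling, admissible diagrams $P$ and $P'$ for $\YY$, with no attaching set in common, and a ladder from $P$ to $P'$. A \emph{route} is a sequence $\sigma_0,\dots,\sigma_m$ of $M$-regular models of $\Br$ so that, for each $i$, the restrictions of $\sigma_i$ and $\sigma_{i+1}$ to at least one of $P$ and $P'$ are linked.
\end{definition}

\begin{lemma}\label{lem:route}
Let $M$ be large. Given a route consisting of algebraic models, one can compute the transition map $\CF^-(P;\sigma_0)\to\CF^-(P;\sigma_m)$, up to homotopy.
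\end{lemma}
\begin{proof}
By Section~\ref{sec:count}, we can compute the map $\Lambda_i\co\CF^-(P;\sigma_i)\to\CF^-(P';\sigma_i)$ of the ladder. We can find a homotopy inverse $\Lambda_i^{-1}$ by enumerating matrices and homotopies. For each $i$, use Lemma~\ref{lem:linked} to find a diagram on which $\sigma_i$ and $\sigma_{i+1}$ are linked. If it is $P$ then the transition map $\CF^-(P;\sigma_i)\to\CF^-(P;\sigma_{i+1})$ is the identity matrix. If it is $P'$ then, by transitivity, the transition map is $\Lambda_{i+1}^{-1}\circ\Lambda_i$. Compose these maps.
\end{proof}

\begin{proposition}\label{prop:route}
Let $f$ be an irrational developing map for a bridge $\Br$, and let $j_0$ and $j_1$ be adapted and $M$-regular. If $\epsilon$ is small enough then any $\epsilon$-approximations to $j_0$ and $j_1$ with the same angles are joined by a route.
\end{proposition}
\begin{proof}
Take the path $j_s$ from Theorem~\ref{thm:transverse}(\ref{item:path}). The set of $s$ for which $j_s$ is $M$-clean on $P$, and the corresponding set for $P'$, form an open cover of $[0,1]$. Choose rational numbers $0=s_0<\dots<s_m=1$ so that each $[s_i,s_{i+1}]$ lies in one of these sets, and let $P_i\in\{P,P'\}$ be the corresponding diagram.

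By Lemma~\ref{lem:open}, for small $\epsilon$ every $\epsilon$-approximation to each $j_{s_i}$ is $M$-regular. By the same lemma and compactness, we may also assume that every $\epsilon$-approximation to $j_s$, for $s\in[s_i,s_{i+1}]$, is $M$-clean on $P_i$. Let $\sigma_s$ be the path from Lemma~\ref{lem:approx}. Then the models $\sigma_{s_i}$ form a route. They still do after replacing the first and last by the given, isomorphic models.
\end{proof}

\section{Computing the involution and the mapping class group action}\label{sec:main}

We first specify the input. In dimension three, the smooth and piecewise linear theories of manifolds, links, and isotopy classes of automorphisms agree (see~\cite{Cerf}). So, we take $\YY$ to be triangulated, and a mapping class to be given by a simplicial isomorphism between subdivisions. We record $\SpinC$-structures as combinatorial Euler structures~\cite{Turaev}. In these terms, first Chern classes, the $\SpinC$-structure of a generator, and the effect of a symmetry are all computable.

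The following is a variant of~\cite[Lemma 6.1]{HL}.

\begin{lemma}\label{lem:splitting}
Given finitely many symmetries of $\YY$, one can find a Heegaard surface $\Sigma$ for $\YY$, and isotope the underlying diffeomorphisms, so that each of them preserves $\Sigma$, and reverses its orientation exactly in the case of conjugation.
\end{lemma}
\begin{proof}
Take any diagram $P$ for $\YY$. For each symmetry $\chi$, the diagrams $P$ and $\chi P$ have oriented Heegaard surfaces of the same genus. By the pointed Reidemeister-Singer theorem~\cite[Section 2]{JTZ}, these become isotopic, fixing the basepoints and preserving the link, after any sufficiently large number of stabilizations. One number works for all of the symmetries. Composing each $\chi$ with the resulting isotopy proves existence.

To find such data, enumerate the piecewise linear surfaces, systems of compressing disks, and isotopies with rational vertices. Each candidate can be checked in finite time.
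\end{proof}

\begin{theorem}\label{thm:main}
Let $\YY$ be a based $3$-manifold or a link, as in Section~\ref{sec:nat}. There is an algorithm which, given $\YY$, a finite set $\mathfrak{S}$ of $\SpinC$-structures, and a finite set of symmetries, which may include conjugation, produces:
\begin{enumerate}
\item a finitely generated free chain complex $K_\spinc$ over $\Ring$ for each $\spinc\in\mathfrak{S}$, and
\item the matrix of a chain map $K_\spinc\to K_{\chi\spinc}$ for each of the symmetries $\chi$ and each $\spinc$ with $\spinc,\chi\spinc\in\mathfrak{S}$.
\end{enumerate}
There are homotopy equivalences $K_\spinc\simeq\CF^-(\YY,\spinc)$, independent of $\chi$, which identify these maps with the maps $\chi_*$ up to homotopy.
\end{theorem}
\begin{proof}
We construct a multi-diagram, describe a search among its models, and then show that the search ends.

Take $\Sigma$ as in Lemma~\ref{lem:splitting}, and construct the following on it:
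\begin{itemize}
\item for each $\spinc\in\mathfrak{S}$, a bridge $\Br_\spinc$ for $\spinc$, with first diagram $P_\spinc$;
\item for each pair $(\chi,\spinc)$ as in the statement, the copy $\chi(\Br_\spinc)$; and
\item for each such pair, a ladder from $\chi P_\spinc$ to $P_{\chi\spinc}$.
\end{itemize}
Perturb $\chi$ separately for each $\spinc$, and perturb the other attaching sets, so that everything is in general position. The result is a multi-diagram $\HD$ in which no two of the bridges and copies share an attaching set. Choose $M$ large for all of the ladders.

Given a complex structure $j$, let $\chi^*j$ be the one making $\chi\co(\Sigma,\chi^*j)\to(\Sigma,j)$ holomorphic or antiholomorphic, according to whether $\chi$ preserves or reverses the orientation of $\Sigma$. Similarly, a model $\sigma$ of $\HD$ gives a model $\chi^*\sigma$ of $\Br_\spinc$: precompose $h$ with $\chi$ and, if $\chi$ reverses orientation, apply complex conjugation to $\CP^b$ and negate the angles. Polygons in $\Br_\spinc$ for $\chi^*j$ correspond to polygons in $\chi(\Br_\spinc)$ for $j$, with the source reflected in the second case. So, these operations preserve $M$-regularity.

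The algorithm searches for an $M$-regular algebraic model $\sigma$ of $\HD$ together with, for each pair $(\chi,\spinc)$, a route of algebraic models from $\sigma|_{\Br_\spinc}$ to $\chi^*\sigma$. There are countably many candidates. By Section~\ref{sec:count} and Lemma~\ref{lem:linked}, a correct one can be verified in finite time, so we test them all in parallel. Once one is found, let $K_\spinc=\CF^-(P_\spinc;\sigma)$. By naturality, $\chi_*$ is the composition
\[
\CF^-(P_\spinc;\sigma)\xrightarrow{\ \Phi\ }\CF^-(P_\spinc;\chi^*\sigma)\xrightarrow{\ \eta\ }\CF^-(\chi P_\spinc;\sigma)\xrightarrow{\ \Lambda\ }\CF^-(P_{\chi\spinc};\sigma),
\]
where $\Phi$ and $\Lambda$ are transition maps. The polygon counts for $\sigma$ give the complexes and $\Lambda$, the map $\eta$ is a bijection of generators, and Lemma~\ref{lem:route} gives $\Phi$.

It remains to show that a correct candidate exists. We begin with a developing map compatible with the symmetries. Choose an angle $\theta_i$ for each attaching set not belonging to a copy, and a number $c$ for each copy $\chi(\Br_\spinc)$, so that all of these numbers and $1$ are linearly independent over $\QQ$. If $\gammas^i$ belongs to $\Br_\spinc$, give its image in the copy the angle $c\pm\theta_i$, with the minus sign when $\chi$ reverses the orientation of $\Sigma$. Then all angles, and all differences between the angles of distinct attaching sets, are irrational. For each copy, define $\rho\co\CP^1\to\CP^1$ by
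\[
\kappa(\rho(v))=e^{\pi ic}\kappa(v)\qquad\text{or}\qquad\kappa(\rho(v))=e^{\pi ic}\,\overline{\kappa(v)},
\]
respectively, so that $\rho(S_{\theta_i})=S_{c\pm\theta_i}$. Orient the circles in the copies, and their target circles, by transporting orientations along $\chi$ and $\rho$.

Let $f$ be a developing map for $\HD$ as in Lemma~\ref{lem:develop}. Then $f$ and $\rho^{-1}\circ f\circ\chi$ are developing maps for $\Br_\spinc$, with the same angles and orientations. Add turns to $f$ along the bridges until, on every edge of $\Br_\spinc$, the first map makes at least as many turns as the second, for every copy. Then add turns along each copy until the numbers agree. These changes do not interfere with one another, because the bridges and copies share no attaching sets. By Lemma~\ref{lem:develop}, after precomposing $\chi$ with a diffeomorphism preserving the crossings and oriented edges of $\Br_\spinc$, we have
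\begin{equation}\label{eq:equivariant}
f\circ\chi=\rho\circ f\quad\text{near the circles of }\Br_\spinc.
\end{equation}
This change does not affect the models $\chi^*\sigma$.

By Theorem~\ref{thm:transverse}, there is an $M$-regular complex structure $j$ adapted to $f$. By Equation~\eqref{eq:equivariant}, both $j$ and $\chi^*j$ are adapted to the restriction of $f$ to a small regular neighborhood of the circles of $\Br_\spinc$. Both are $M$-regular for $\Br_\spinc$.

Approximate the independent numbers $\theta_i$ and $c$ by rational numbers, and use the formulas above to define angles $\theta'$ and maps $\rho'$ from these. Let $\sigma$ be an $\epsilon$-approximation to $j$ with angles $\theta'$, coming from a meromorphic function $F$. The function $(\rho')^{-1}\circ F\circ\chi$ is meromorphic on $(\Sigma,\chi^*j)$. By Equation~\eqref{eq:equivariant}, it converges to $f$ near the circles of $\Br_\spinc$ as $\epsilon\to0$. The model of $\Br_\spinc$ which it defines, with angles $\theta'$, is isomorphic to $\chi^*\sigma$. Thus, $\sigma|_{\Br_\spinc}$ and $\chi^*\sigma$ are arbitrarily good approximations to $j$ and $\chi^*j$, with the same angles. So, for small $\epsilon$, the model $\sigma$ is $M$-regular and Proposition~\ref{prop:route} supplies all of the routes.

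Finally, $\sigma|_{\Br_\spinc}$ and $\chi^*\sigma$ depend continuously on $\sigma$. By Lemmas~\ref{lem:open} and~\ref{lem:linked}, we can therefore replace $\sigma$ and the intermediate terms of the routes by nearby algebraic models. This gives a correct candidate.
\end{proof}

\begin{corollary}\label{cor:HFI}
There are algorithms to do each of the following.
\begin{enumerate}
\item Compute $\HFI^-$, $\HFI^+$, $\HFI^\infty$, and $\HFIa$, as modules over $\Field[U,Q]/(Q^2)$, for any closed, connected, oriented $3$-manifold and any conjugation orbit of $\SpinC$-structures.
\item Compute the involutive correction terms $\underline{d}$ and $\overline{d}$ of a rational homology sphere with a self-conjugate $\SpinC$-structure.
\item Decide whether two integer homology spheres have locally equivalent $\iota$-complexes~\cite{HMZ}, and whether the cork invariants $h_\tau$ and $h_{\iota\circ\tau}$ of an involution $\tau$ of a homology sphere~\cite{DHM} are trivial.
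\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} gives $\CFI^-$ as a finitely generated free complex. The other variants are obtained by tensoring it over $\Field[U]$ with $\Field[U,U^{-1}]/\Field[U]$, $\Field[U,U^{-1}]$, and $\Field$. This proves the first part.

For torsion $\spinc$, the absolute grading is defined from a triangle in a diagram for a surgery presentation, by a formula involving only its Maslov index and algebraic topology~\cite[Formula (12)]{OS06}. Following the grading through Heegaard moves to $P_\spinc$ again requires only Maslov indices. So, the absolute grading of $K_\spinc$ is computable (cf.~\cite{Sarkar}), and the second part follows.

The third part asks whether there are grading-preserving chain maps between certain computed complexes which commute up to homotopy with computed endomorphisms, and which are isomorphisms on homology after inverting $U$. There are only finitely many maps of each degree, so we can check them all.
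\end{proof}

\begin{remark}
Three questions remain. We have no bound on the size of the model found by the search. We count polygons without signs, so the results are over $\Field$. Lastly, we compute $\iota$ only up to homotopy. That determines $\CFI^-$ up to homotopy equivalence, but the cobordism maps on $\CFI^-$~\cite{HHSZnat} involve specific homotopies, which we have not computed.
\end{remark}

\end{document}
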